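\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\dot{\mathcal B}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\ta}{\tilde a}
\newcommand{\tu}{\tilde u}
\newcommand{\tb}{\tilde b}
\newcommand{\tv}{\tilde v}
\newcommand{\tU}{\widetilde U}
\newcommand{\tD}{\widetilde D}
\newcommand{\tL}{\widetilde L}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

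\begin{document}

\title[A short proof for the compressible Navier--Stokes equations]
{A short proof of global well-posedness for the compressible Navier--Stokes equations with highly oscillating velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Miao and Zhang, and independently Charve and Danchin, constructed global solutions of the compressible Navier--Stokes equations for data that are small in a critical Besov space built on $L^2$ at low frequencies and on $L^p$ at high frequencies. We derive this theorem from one Picard iteration, run on the whole time axis in Eulerian variables. The iteration gives existence and uniqueness together, for every admissible $p$. It converges thanks to a splitting of the momentum, which removes the product responsible for the restriction $p\le n$ in Eulerian uniqueness proofs.
\end{abstract}

\maketitle

\section{Introduction}

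The motion of a barotropic viscous gas in $\R^n$, $n\ge2$, is governed by
\begin{equation}\label{cns}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)-\cA u+\na P(\rho)=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$. The pressure law $P$ is smooth, and $\cA=\mu\Delta+(\lambda+\mu)\na\dv$ with $\mu>0$ and $\nu:=\lambda+2\mu>0$. We look for solutions near a state $(\bar\rho,0)$ with $\bar\rho>0$ and $P'(\bar\rho)>0$.

Global smooth solutions of this kind go back to Matsumura and Nishida \cite{MN}. Danchin \cite{D00} obtained them in $L^2$-based Besov spaces that are critical for the scaling $(\rho,u)\mapsto(\rho,\ell u)(\ell^2t,\ell x)$. Chen, Miao and Zhang \cite{CMZ} and Charve and Danchin \cite{CD} replaced $L^2$ by $L^p$ at high frequencies. For $p>n$ the velocity then has negative regularity, and data such as $\sin(x_1/\ep)\phi(x)$ are small. Their proofs combine a precise description of the Green matrix with a Lagrangian change of variables in each dyadic block. Haspot \cite{H} shortened the a priori estimate by means of an effective velocity, modelled on Hoff's effective flux \cite{Hoff}. More recently, Guo, Song and Yang \cite{GSY} used the effective velocity at high frequencies and the momentum at low frequencies, and reached $p<6$ when $n=3$.

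The simplest route known to us, described in the survey \cite{Ds}, consists of Haspot's estimate, a separate local theory and a continuation argument. The local theory is a substantial part of it. In Eulerian variables, it yields existence by compactness and uniqueness only for $p\le n$, with a logarithmic argument when $p=n$; see \cite{D05} and the discussion in \cite{DLLY}. To treat all $p<2n$, Danchin \cite{D14} solved the system in Lagrangian coordinates.

Our proof needs no local theory, continuation, compactness or Lagrangian coordinates. To describe it, we divide $\rho$ by $\bar\rho$ and, with $c=\sqrt{P'(\bar\rho)}$, replace $u$ by $u/c$ and $t$ by $ct$. This reduces matters to $\bar\rho=P'(\bar\rho)=1$ without dilating $x$. Set $a=\rho-1$, $U=(a,u)$ and
\[
N(U)=(1+a)u\otimes u+\Pi(a)\,\mathrm{Id},\qquad \Pi(a)=P(1+a)-P(1)-a .
\]
The solutions of \eqref{cns} are the fixed points of the map $U\mapsto\tU=(\ta,\tu)$ defined by the linear system
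\begin{equation}\label{lin}
\left\{\begin{aligned}
&\p_t\ta+\dv(\tu+\ta u)=0,\\
&\p_t(\tu+au)-\cA\tu+\na\ta+\dv N(U)=0,\\
&\tU|_{t=0}=U_0:=(a_0,u_0).
\end{aligned}\right.
\end{equation}
We show that this map preserves a small ball, globally in time, and contracts on it in a norm with one derivative less.

The contraction is the new point. A difference $b$ of two densities can be controlled only in $\dot B^{n/p-1}_{p,1}$. The usual argument multiplies it by $\cA u$ or $\p_tu$, which lie in the same space, and there is no such product law for $p>n$. In \eqref{lin}, however, this product occurs only inside $\p_t(bu)$. We split
\[
bu=T_ub+(bu-T_ub),
\]
where $T$ is Bony's paraproduct. The second piece is as regular as the difference of the velocities, so we add it to the unknown and never differentiate it in time. The time derivative of the first piece consists of two paraproducts, which are bounded however negative the regularity of $b$ may be.

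With the hybrid Besov spaces of Section \ref{s:hybrid}, let $\cE$ be the set of pairs $(a,u)$ such that
\begin{align*}
a&\in C(\R^+;\cB^{\frac n2-1,\frac np}_{2,p})\cap L^1(\R^+;\cB^{\frac n2+1,\frac np}_{2,p}),\\
u&\in C(\R^+;\cB^{\frac n2-1,\frac np-1}_{2,p})\cap L^1(\R^+;\cB^{\frac n2+1,\frac np+1}_{2,p}).
\end{align*}
The norm $\|\cdot\|_\cE$ is given in \eqref{Enorm}.

\begin{theorem}\label{main}
Let $\bar\rho>0$, $P'(\bar\rho)>0$, and
\begin{equation}\label{range}
2\le p<2n,\qquad p\le\min\Bigl(4,\frac{2n}{n-2}\Bigr).
\end{equation}
There are constants $\eta,M>0$ with the following properties. Suppose that
\[
\delta:=\|\rho_0-\bar\rho\|_{\cB^{\frac n2-1,\frac np}_{2,p}}+\|u_0\|_{\cB^{\frac n2-1,\frac np-1}_{2,p}}\le\eta .
\]

\noindent{\rm(1)} {\bf Existence.} System \eqref{cns} has a global solution with $(\rho-\bar\rho,u)\in\cE$ and $\|(\rho-\bar\rho,u)\|_{\cE}\le M\delta$.

\noindent{\rm(2)} {\bf Uniqueness.} No other solution with these data satisfies $(\rho-\bar\rho,u)\in\cE$.
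\end{theorem}

\begin{remark}
This is the main theorem of \cite{CMZ}, where uniqueness is stated for $p\le n$. Uniqueness in the whole range is not new, as it follows from \cite{D14}. The hybrid spaces depend on a frequency threshold $R_0$. We allow every $R_0>0$, including the one chosen in \cite{CMZ}.
\end{remark}

\begin{remark}
The invariance of the ball rests on known ideas, which we carry out in full: the energy functional of \cite{D00}, the effective velocity of \cite{H}, the momentum at low frequencies as in \cite{HZ,GSY}, and products from $L^p$ to $L^2$ as in \cite{DH}. Bounding an iteration in one norm and contracting it in a weaker one is classical \cite{Maj}, and our change of unknown is akin to a normal form \cite{Sh}. We have not found Proposition \ref{contr} in the literature. The only results quoted without proof are Bernstein's inequalities and the textbook Lemmas \ref{para}, \ref{heat} and \ref{transp}.
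\end{remark}

Section 2 introduces the spaces, and Section 3 treats three model equations. The two estimates for \eqref{lin} are proved in Section 4, and Theorem \ref{main} is deduced in Section 5. The appendix proves the one product estimate that is specific to hybrid spaces.

\section{Dyadic decomposition and function spaces}

From now on \eqref{range} holds and $\bar\rho=P'(\bar\rho)=1$. Constants depend only on $n,p,\mu,\lambda,P,R_0$, and never on the length of a time interval.

\subsection{Littlewood--Paley theory}
Let $\Delta_j=\varphi(2^{-j}D)$, $j\in\Z$, be the homogeneous dyadic blocks, with $\varphi$ supported in $\{\frac34\le|\xi|\le\frac83\}$, and let $S_j=\sum_{k\le j-1}\Delta_k$. As in \cite{BCD}, homogeneous spaces consist of distributions with $\|S_jf\|_{L^\infty}\to0$ as $j\to-\infty$. Bony's decomposition \cite{Bony} reads
\[
fg=T_fg+T_gf+R(f,g),\qquad T_fg=\sum_kS_{k-1}f\,\Delta_kg,\qquad R(f,g)=\sum_{|k-l|\le1}\Delta_kf\,\Delta_lg .
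\]
We put $T'_fg=T_fg+R(f,g)$. We count derivatives from the critical index, writing $\B^s=\dot B^{n/p+s}_{p,1}$ and
\[
\|f\|_s=\sum_j2^{j(\frac np+s)}\|\Delta_jf\|_{L^p},\qquad
\|f\|_*=\sum_j\min(1,2^j)\,2^{j\frac np}\|\Delta_jf\|_{L^p}.
\]
Then $\B^0\subset L^\infty$ and $\|f\|_*\le\min(\|f\|_0,\|f\|_1)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{interp}
\|f\|_s^2\le\|f\|_{s-1}\|f\|_{s+1},\qquad \|f\|_0^2\le(\|f\|_{-1}+\|f\|_0)\|f\|_* .
\end{equation}

\begin{lemma}[{\cite[Chapter 2]{BCD}}]\label{para}
If $\sigma\le0$ and $s+\sigma\le0$, then
\[
\|T_fg\|_{s+\sigma}\le C\|f\|_\sigma\|g\|_s .
\]
The same bound holds for $R(f,g)$ if moreover $s+\sigma>-2n/p$. If $F$ is smooth near $0$, $F(0)=0$ and $\|f\|_0$ is small, then $\|F(f)\|_0\le C\|f\|_0$.
\end{lemma}

Since $p<2n$, it follows that
\begin{equation}\label{prod}
\|fg\|_s\le C\|f\|_0\|g\|_s,\qquad \|T'_fg\|_s\le C\|f\|_{-1}\|g\|_{s+1}\qquad\text{for } s=-1,0 .
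\end{equation}

\subsection{Hybrid spaces}\label{s:hybrid}
Fix $R_0>0$, and let $J$ be the largest integer with $2^J\le R_0$. Put $p_j=2$ for $j\le J$ and $p_j=p$ for $j>J$.

\begin{definition}
The space $\cB^{s,\sigma}_{2,p}$ has the norm
\[
\|f\|_{\cB^{s,\sigma}_{2,p}}=\sum_{j\le J}2^{js}\|\Delta_jf\|_{L^2}+\sum_{j>J}2^{j\sigma}\|\Delta_jf\|_{L^p}.
\]
We abbreviate $\cH^s=\cB^{\frac n2+s,\frac np+s}_{2,p}$.
\end{definition}

Thus $\cB^{\frac n2-1,\frac np}_{2,p}=\cH^{-1}\cap\cH^0$, and $\cH^s\subset\B^s$ by Bernstein's inequality. The subscript $T$ refers to the time interval $[0,T]$ and is omitted for $[0,\infty)$. In $\tL^\infty_T$ norms, the supremum in time is taken on each block before summing. As in \cite{CMZ}, we set
\begin{equation}\label{Enorm}
\|U\|_{\cE_T}=\|a\|_{\tL^\infty_T(\cB^{\frac n2-1,\frac np}_{2,p})}+\|a\|_{L^1_T(\cB^{\frac n2+1,\frac np}_{2,p})}
+\|u\|_{\tL^\infty_T(\cH^{-1})}+\|u\|_{L^1_T(\cH^1)} .
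\end{equation}

The next lemma, proved in the appendix, bounds the $L^2$ part of a product by $L^p$ norms of the factors.

\begin{lemma}\label{low}
With $\theta=\min(1,\frac{2n}p-1)>0$,
\begin{align}
\|fg\|_{\cH^0}&\le C\bigl(\|f\|_0\|g\|_0+\|f\|_{-1}\|g\|_*+\|f\|_*\|g\|_{-1}\bigr),\label{low0}\\
2^{j(\frac n2-1)}\|\Delta_j(fg)\|_{L^2}&\le C2^{\theta j}(\|f\|_{-1}+\|f\|_0)\|g\|_{-1}\qquad\text{for } j\le J.\label{low1}
\end{align}
\end{lemma}

We can therefore run the iteration in $L^p$-based norms. Put
\begin{gather*}
[f]_T=\|f\|_{L^\infty_T(\B^{-1})}+\|f\|_{L^2_T(\B^0)}+\int_0^T\|f\|_*\,dt,\\
\|U\|_{Y_T}=[a]_T+[u]_T+\|a\|_{L^\infty_T(\B^0)}+\|u\|_{L^1_T(\B^1)},\\
\|U\|_X=\|U\|_Y+\|\p_ta\|_{L^2(\B^{-1})}+\|\p_tu+\na a\|_{L^1(\B^{-1})}.
\end{gather*}
The spaces $Y_T$ and $X$ consist of the pairs of finite norm that are continuous in time with values in $(\B^{-1}\cap\B^0)\times\B^{-1}$. By Bernstein's inequality and \eqref{interp},
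\begin{equation}\label{YE}
\|U\|_{Y_T}\le C\|U\|_{\cE_T},
\end{equation}
and every element of $\cE$ belongs to $Y_T$ for all finite $T$.

\section{Three model equations}

The first two lemmas are standard; see \cite[Chapters 2 and 3]{BCD} and \cite[Sections 2.4, 2.5 and 3]{Ds}.

\begin{lemma}\label{heat}
Let $s\le0$, $z_0\in\B^s$ and $f\in L^1_T(\B^s)$. The problem $\p_tz-\cA z=f$, $z(0)=z_0$, has a unique solution in $C([0,T];\B^s)$, and
\[
\|z\|_{\tL^\infty_T(\B^s)}+\|z\|_{L^1_T(\B^{s+2})}\le C\bigl(\|z_0\|_s+\|f\|_{L^1_T(\B^s)}\bigr).
\]
\end{lemma}

\begin{lemma}\label{transp}
Let $s\in\{-1,0\}$, $\gamma\ge0$, $b_0\in\B^s$ and $f\in L^1_T(\B^s)$. Let $u\in L^2_T(\B^0)$ satisfy $\|u\|_{L^1_T(\B^1)}\le1$. The problem $\p_tb+\dv(bu)+\gamma b=f$, $b(0)=b_0$, has a unique solution in $C([0,T];\B^s)$, and
\[
\|b\|_{\tL^\infty_T(\B^s)}+\gamma\|b\|_{L^1_T(\B^s)}\le C\bigl(\|b_0\|_s+\|f\|_{L^1_T(\B^s)}\bigr).
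\]
\end{lemma}

The usual statement concerns $u\cdot\na b$ and regularity indices in $(-\frac np,\frac np+1)$, an interval that contains $\frac np-1$ because $p<2n$. The extra term $b\dv u$ is handled by \eqref{prod} and Gronwall's lemma.

Next, let $\cG(t)$ be the solution operator of the system $\p_ta+\dv m=0$, $\p_tm-\cA m+\na a=0$. We need it only on bounded frequencies, and we need no formula for it (compare \cite[Section 4]{CMZ}).

\begin{lemma}\label{green}
For each $K\in\Z$ there are $c_K,C_K>0$ such that
\[
\|\cG(t)\Delta_jV\|_{L^{p_j}}\le C_Ke^{-c_K4^jt}\|\Delta_jV\|_{L^{p_j}}\qquad\text{for } j\le K+1,\ t\ge0.
\]
\end{lemma}

\begin{proof}
The symbol of $\cG(t)$ is $e^{tL(\xi)}$, where the matrix $L$ is polynomial in $\xi$. The part of $\hat m$ orthogonal to $\xi$ is multiplied by $e^{-\mu|\xi|^2t}$. With $r=|\xi|$ and $d=i\xi\cdot\hat m/r$, we have $\p_t\hat a=-rd$ and $\p_td=r\hat a-\nu r^2d$. Hence
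\[
\frac{d}{dt}\bigl(2|\hat a|^2+|d|^2+|\nu r\hat a-d|^2\bigr)=-2\nu r^2\bigl(|\hat a|^2+|d|^2\bigr).
\]
It follows that $|e^{tL(\xi)}|\le Ce^{-c|\xi|^2t}$ on any fixed ball. Plancherel's theorem settles the case $j\le J$.

Finitely many $j$ remain. Repeated use of $\p_ie^{tL}=\int_0^te^{(t-\tau)L}(\p_iL)e^{\tau L}\,d\tau$ gives $|\p^\alpha_\xi e^{tL}|\le C_\alpha(1+t)^{|\alpha|}e^{-ct}$ on any fixed annulus. So for $\phi\in C_c^\infty(\R^n\setminus\{0\})$,
\[
\|\mathcal F^{-1}(\phi e^{tL})\|_{L^1}\le C\|\phi e^{tL}\|_{H^n}\le Ce^{-ct/2},
\]
and Young's inequality completes the proof.
\end{proof}

\section{The linear system with convection}

The first estimate for \eqref{lin} is global in time. Recall that $\delta$ is the norm of the data.

\begin{proposition}\label{bound}
There are $\ep_0,C_0>0$ such that, whenever $U\in X$ and $\|U\|_X\le\ep_0$, system \eqref{lin} has a solution $\tU\in X$ with
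\[
\|\tU\|_{\cE}+\|\tU\|_X\le C_0\bigl(\delta+\|U\|_X^2\bigr).
\]
\end{proposition}

The second concerns differences. For $(b,v)=U_1-U_2$ and $T<\infty$, put
\begin{gather*}
\|v\|_{Z_t}=\|v\|_{L^2_t(\B^{-1})}+\|v\|_{L^1_t(\B^0)},\\
D(t)=\|b\|_{L^\infty_t(\B^{-1})}+\|\p_tb\|_{L^2_t(\B^{-2})}+\|v\|_{Z_t},\qquad
d_T(U_1,U_2)=\sup_{0\le t\le T}e^{-\Lambda t}D(t).
\end{gather*}

\begin{proposition}\label{contr}
There are $\Lambda>0$ and $\ep\in(0,\ep_0]$, independent of $T$, with the following property. Let $U_1\in X$ and $U_2,\tU_1,\tU_2\in Y_T$ have norms at most $\ep$ in these spaces, and let all four equal $U_0$ at $t=0$. If $\tU_i$ solves \eqref{lin} on $[0,T]$ with $U=U_i$, for $i=1,2$, then $d_T(\tU_1,\tU_2)$ is finite and
\[
d_T(\tU_1,\tU_2)\le\tfrac12\,d_T(U_1,U_2).
\]
\end{proposition}

Sections \ref{s:src}--\ref{s:end} prove Proposition \ref{bound}.

\subsection{Source terms and solvability}\label{s:src}
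By \eqref{low0}, \eqref{prod} and $\|\cdot\|_*\le\|\cdot\|_0$,
\[
\|fg\|_{L^1_T(\cH^0)}\le C[f]_T[g]_T,\qquad [hf]_T\le C\|h\|_{L^\infty_T(\B^0)\cap L^2_T(\B^0)}[f]_T .
\]
Write $\Pi(a)=(\kappa+F(a))a^2$, with $\kappa$ constant and $F(0)=0$. Then $N(U)$ is the sum of the products $(u+au)\otimes u$ and $(\kappa a+F(a)a)\,a\,\mathrm{Id}$. So for small $\|U\|_Y$,
\begin{equation}\label{N}
\|N(U)\|_{L^1(\cH^0)}+\|au\|_{L^1(\cH^0)}\le C\|U\|_Y^2,\qquad
\|\ta u\|_{L^1_T(\cH^0)}\le C\|U\|_Y\|\tU\|_{Y_T}.
\end{equation}
Next, $\p_t(au)=u\,\p_ta+a(\p_tu+\na a)-a\na a$. (Apply Leibniz's rule to $S_ka\,S_ku$ and let $k\to\infty$.) Hence, by \eqref{prod},
\begin{equation}\label{g}
g:=-\p_t(au)-\dv N(U)\quad\text{satisfies}\quad\|g\|_{L^1(\B^{-1})}\le C\|U\|_X^2 .
\end{equation}

Fix $T<\infty$. Given $\alpha\in C([0,T];\B^0)$, use Lemmas \ref{heat} and \ref{transp} to solve, in this order,
\[
\p_t\tu-\cA\tu=g-\na\alpha,\qquad \p_t\ta+\dv(\ta u)=-\dv\tu,
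\]
with data $U_0$. The map $\alpha\mapsto\ta$ is affine on $C([0,T];\B^0)$. Its linear part $\mathcal K$ satisfies $\|\mathcal K\alpha(t)\|_0\le C\int_0^t\|\alpha\|_0\,d\tau$, so some power of the map is a contraction. Its unique fixed point solves \eqref{lin} on $[0,T]$, and these solutions define one on $[0,\infty)$. The first equation gives $\p_t\ta\in L^2_T(\B^{-1})$, so $\tU\in Y_T$. In particular,
\[
Q:=\delta+\|U\|_X^2+\|U\|_X\|\tU\|_{Y_T}
\]
is finite. We now prove that $\|\tU\|_{\cE_T}\le CQ$, splitting the frequencies at an integer $K\ge\max(J,0)$ that will be fixed in Section \ref{s:high}.

\subsection{Low frequencies: $j\le K+1$}
Let $m=\tu+au$. The pair $V=(\ta,m)$ solves
\[
\p_t\ta+\dv m=\dv(au-\ta u),\qquad \p_tm-\cA m+\na\ta=-\cA(au)-\dv N(U).
\]
Every source term is a derivative. Duhamel's formula for $\Delta_jV$ and Lemma \ref{green} give
\[
\|\Delta_jV\|_{L^\infty_TL^{p_j}}+4^j\|\Delta_jV\|_{L^1_TL^{p_j}}
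\le C_K\Bigl(\|\Delta_jV(0)\|_{L^{p_j}}+2^j\|\Delta_j(au,\ta u,N(U))\|_{L^1_TL^{p_j}}\Bigr).
\]
We multiply by $2^{j(n/p_j-1)}$ and sum over $j\le K+1$. The source terms contribute at most $C_KQ$, by \eqref{N}. To bound $m(0)$ and to return from $m$ to $\tu$, we use \eqref{N} and
\[
\sum_{j\le K+1}2^{j(\frac n{p_j}-1)}\sup_t\|\Delta_j(au)\|_{L^{p_j}}\le C_K\|U\|_Y^2,
\]
which follows from \eqref{low1} for $j\le J$ and from \eqref{prod} for the finitely many other $j$. We obtain
\begin{equation}\label{lowest}
\sum_{j\le K+1}2^{j(\frac n{p_j}-1)}\Bigl(\|\Delta_j\tU\|_{L^\infty_TL^{p_j}}+4^j\|\Delta_j\tU\|_{L^1_TL^{p_j}}\Bigr)\le C_KQ .
\end{equation}

\subsection{High frequencies: $j\ge K+2$}\label{s:high}
Write $f^\ell=S_{K+1}f$ and $f^h=f-f^\ell$. In this subsection $C$ does not depend on $K$. The effective velocity
\[
w=\tu^h-\nu^{-1}\na\Delta^{-1}\ta^h
\]
satisfies $\cA w=\cA\tu^h-\na\ta^h$ and $\dv w=\dv\tu^h-\nu^{-1}\ta^h$. Therefore
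\begin{align*}
\p_tw-\cA w&=g^h+\nu^{-1}\na\Delta^{-1}\dv(\tu+\ta u)^h,\\
\p_t\ta^h+\dv(\ta^hu)+\nu^{-1}\ta^h&=-\dv w+\dv(\ta u)^\ell-\dv(\ta^\ell u).
\end{align*}
By \eqref{prod}, the last two terms are bounded in $\B^0$ by $C_K\|\ta\|_0(\|u\|_0+\|u\|_1)$, whose time integral is at most $C_KQ$. Put
\[
W=\|w\|_{\tL^\infty_T(\B^{-1})}+\|w\|_{L^1_T(\B^1)},\qquad
A=\|\ta^h\|_{\tL^\infty_T(\B^0)}+\|\ta^h\|_{L^1_T(\B^0)}.
\]
Lemmas \ref{heat} and \ref{transp}, with \eqref{N} and \eqref{g}, show that $W$ and $A$ are finite and that
\[
W\le C\|\tu^h\|_{L^1_T(\B^{-1})}+C_KQ,\qquad A\le CW+C_KQ .
\]
The spectral support of $\tu^h$ and the definition of $w$ give
\[
\|\tu^h\|_{L^1_T(\B^{-1})}\le4^{-K}\|\tu^h\|_{L^1_T(\B^1)}\le C4^{-K}(W+A).
\]
We fix $K$ so large that this term is absorbed. Then $W+A\le C_KQ$, and so
\begin{equation}\label{highest}
\|\ta^h\|_{\tL^\infty_T(\B^0)\cap L^1_T(\B^0)}+\|\tu^h\|_{\tL^\infty_T(\B^{-1})\cap L^1_T(\B^1)}\le C_KQ .
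\end{equation}

\subsection{End of the proof of Proposition \ref{bound}}\label{s:end}
We have $\Delta_j\tU=\Delta_j\tU^h$ for $j\ge K+2$. So \eqref{lowest}, \eqref{highest} and \eqref{YE} give
\[
\|\tU\|_{\cE_T}+\|\tU\|_{Y_T}\le C\bigl(\delta+\|U\|_X^2+\ep_0\|\tU\|_{Y_T}\bigr).
\]
For small $\ep_0$ the last term is absorbed, and we let $T\to\infty$. The two remaining terms of $\|\tU\|_X$ are bounded using
\[
\p_t\ta=-\dv(\tu+\ta u),\qquad \p_t\tu+\na\ta=\cA\tu+g,
\]
together with \eqref{prod} and \eqref{g}. \qed

\subsection{Proof of Proposition \ref{contr}}
Let $(b,v)=U_1-U_2$ and $(\tb,\tv)=\tU_1-\tU_2$, with corresponding functions $D$ and $\tD$. Since $\p_t\ta_i=-\dv(\tu_i+\ta_iu_i)$ is bounded in $\B^{-2}$, $\tD(T)$ is finite. We may assume that $D(T)$ is finite too.

The difference of the densities solves
\[
\p_t\tb+\dv(\tb u_1)=-\dv(\tv+\ta_2v),\qquad\tb(0)=0 .
\]
We bound $\tb$ by Lemma \ref{transp} with $s=-1$, and then $\p_t\tb$ by the equation itself. With \eqref{prod}, this gives
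\begin{equation}\label{db}
\tD(t)\le C\|\tv\|_{Z_t}+C\ep D(t).
\end{equation}

For the velocities, we split
\[
a_1u_1-a_2u_2=T_{u_1}b+r,\qquad r=a_2v+T'_bu_1 .
\]
By \eqref{prod}, $\|r\|_s\le C\ep\|v\|_s+C\|b\|_{-1}\|u_1\|_{s+1}$ for $s=-1,0$. Hence
\begin{equation}\label{r}
\|r\|_{Z_t}\le C\ep D(t).
\end{equation}
The new unknown $z=\tv+r$ solves
\begin{equation}\label{z}
\p_tz-\cA z=-\cA r-T_{\p_tu_1}b-T_{u_1}\p_tb-\na\tb-\dv\bigl(N(U_1)-N(U_2)\bigr).
\end{equation}
Here Leibniz's rule was applied to each summand of $T_{u_1}b$. Lemma \ref{para} gives
\begin{align*}
\|T_{\p_tu_1}b\|_{-2}&\le C\bigl(\|\p_tu_1+\na a_1\|_{-1}+\ep\bigr)\|b\|_{-1},\\
\|T_{u_1}\p_tb\|_{-2}&\le C\|u_1\|_0\|\p_tb\|_{-2}.
\end{align*}
Moreover,
\[
N(U_1)-N(U_2)=b\,u_1\otimes u_1+(1+a_2)(v\otimes u_1+u_2\otimes v)+b\int_0^1\Pi'(a_2+\tau b)\,d\tau\,\mathrm{Id}.
\]
Since $\Pi'(0)=0$, Lemma \ref{para} and \eqref{prod} yield
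\begin{equation}\label{dN}
\|N(U_1)-N(U_2)\|_{-1}\le C\bigl(\|u_1\|_0^2+\ep\bigr)\|b\|_{-1}+C\bigl(\|u_1\|_0+\|u_2\|_0\bigr)\|v\|_{-1}.
\end{equation}
Altogether, the right-hand side of \eqref{z} is bounded in $L^1_t(\B^{-2})$ by
\begin{equation}\label{rhs}
C\ep D(t)+C\int_0^t(\ep D+\tD)\,d\tau .
\end{equation}

The function $z=\tv+a_1u_1-a_2u_2-T_{u_1}b$ is continuous with values in $\B^{-1}$ and vanishes at $t=0$. It also lies in $L^1_T(\B^0)$, so \eqref{z} shows that $z\in C([0,T];\B^{-2})$. By Lemma \ref{heat} with $s=-2$ and by \eqref{interp}, $\|z\|_{Z_t}$ is bounded by a multiple of \eqref{rhs}. Combining this with \eqref{db} and \eqref{r}, we get
\[
\tD(t)\le C_1\ep D(t)+C_1\int_0^t(\ep D+\tD)\,d\tau,
\]
with $C_1$ independent of $T$ and of small $\ep$. Take $\Lambda=2C_1$, and write $d=d_T(U_1,U_2)$ and $\tilde d=d_T(\tU_1,\tU_2)$. Then $\tilde d\le C_1\ep d+\frac12(\ep d+\tilde d)$, that is, $\tilde d\le(2C_1+1)\ep d$. It remains to take $\ep\le1/(4C_1+2)$. \qed

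\section{Proof of Theorem \ref{main}}

\subsection{The iterates and their uniform bound}
Put $M=2C_0$, and choose $\eta$ so small that $M^2\eta\le1$ and $M\eta\le\ep/2$. Let $U^0=0$, and let $U^{k+1}$ be the solution of \eqref{lin} with $U=U^k$. By Proposition \ref{bound} and induction,
\begin{equation}\label{unif}
\|U^k\|_\cE+\|U^k\|_X\le M\delta\le\ep/2 .
\end{equation}
Also $U^k(0)=U_0$ for $k\ge1$. Proposition \ref{contr} then gives $d_T(U^{k+1},U^k)\le C_T2^{-k}$ for $k\ge2$ and every finite $T$.

\subsection{Existence}
It follows that $U^k$ converges to some $U=(a,u)$ in $C([0,T];\B^{-1})\times Z_T$ for every $T$. The rate is geometric, so $U^k(t)\to U(t)$ in $\B^{-1}$ for almost every $t$. Fatou's lemma, applied to the blocks, turns \eqref{unif} into
\[
\|U\|_\cE\le M\delta,\qquad\|U\|_Y\le\ep/2 .
\]
By \eqref{prod} and \eqref{dN}, the products $a^{k+1}u^k$ and $a^ku^k$ tend to $au$, and $N(U^k)$ tends to $N(U)$, in $L^1_T(\B^{-1})$. We pass to the limit in the time-integrated form of \eqref{lin}. With $m=(1+a)u$ and $m_0=(1+a_0)u_0$, we find for almost every $t$ that
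\[
a(t)=a_0-\int_0^t\dv m\,d\tau,\qquad m(t)=m_0+\int_0^t\bigl(\cA u-\na a-\dv N(U)\bigr)\,d\tau .
\]
This is \eqref{cns}.

It remains to check continuity in time. By \eqref{prod} and \eqref{low1},
\begin{equation}\label{mult}
\|fg\|_{\cH^{-1}}\le C\|f\|_{\cH^{-1}\cap\cH^0}\|g\|_{\cH^{-1}},
\end{equation}
so $m_0\in\cH^{-1}$. By \eqref{N} and the bound on $\|U\|_\cE$, both integrands above are locally integrable with values in $\cH^{-1}$. Hence $a$ and $m$ have representatives in $C(\R^+;\cH^{-1})$. The blocks of $a$ are thus continuous, and since $a\in\tL^\infty(\cH^0)$, also $a\in C(\R^+;\cH^0)$. For small $\eta$, \eqref{mult} and a Neumann series show that multiplication by $1+a(t)$ is invertible on $\cH^{-1}$, with an inverse that depends continuously on $t$. Therefore $u\in C(\R^+;\cH^{-1})$ and $u(0)=u_0$. This proves (1).

\subsection{Uniqueness}
Let $U'\in\cE$ be a solution with the same data, not assumed to be small. Suppose that
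\[
T^*=\sup\{T\ge0:\ U'=U\text{ on }[0,T]\}
\]
is finite. The function $T\mapsto\|U'\|_{Y_T}$ is continuous and is at most $\ep/2$ at $T^*$. So $\|U'\|_{Y_T}\le\ep$ for some $T>T^*$. Apply Proposition \ref{contr} with $U_1=U^k$, $\tU_1=U^{k+1}$ and $U_2=\tU_2=U'$, for $k\ge1$. It gives $d_T(U^k,U')\to0$. Hence $U'=U$ on $[0,T]$, a contradiction. This proves (2). \qed

\section{Appendix: proof of Lemma \ref{low}}

Define $q\in[2,\infty]$ by $\frac1q=\frac12-\frac1p$. The conditions $p\le4$ and $p\le\frac{2n}{n-2}$ say exactly that $q\ge p$ and $q\ge n$. Put $f_k=2^{kn/p}\|\Delta_kf\|_{L^p}$, and define $g_k$ likewise. By Bernstein's inequality,
\[
\|S_{k-1}f\|_{L^q}\le C\sum_{l\le k-2}2^{l(1-\frac nq)}\,2^{-l}f_l\le C2^{k(1-\frac nq)}\|f\|_{-1}.
\]
In Bony's decomposition we estimate the two paraproducts by H\"older's inequality $L^q\times L^p\to L^2$. We estimate the remainder in $L^{p/2}$, and pass to $L^2$ by Bernstein's inequality. This gives
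\begin{equation}\label{key}
2^{j\frac n2}\|\Delta_j(fg)\|_{L^2}\le C\sum_{|k-j|\le4}2^k\bigl(\|f\|_{-1}g_k+\|g\|_{-1}f_k\bigr)
+C\sum_{\substack{k\ge j-3\\|l-k|\le1}}2^{\frac{2n}p(j-k)}f_kg_l .
\end{equation}
Summing over $j\le J$ bounds the low-frequency part of $\|fg\|_{\cH^0}$ by the right-hand side of \eqref{low0}. The high-frequency part is bounded by \eqref{prod}.

To prove \eqref{low1}, divide \eqref{key} by $2^j$. As $f_k\le2^k\|f\|_{-1}$ and $g_k\le2^k\|g\|_{-1}$, the first sum contributes at most $C2^j\|f\|_{-1}\|g\|_{-1}$, and $2^j\le C2^{\theta j}$ for $j\le J$. In the second sum we use $f_k\le2^{\theta k}(\|f\|_{-1}+\|f\|_0)$ and $\theta\le\frac{2n}p-1$. Its contribution is then at most
\[
C\sum_{\substack{k\ge j-3\\|l-k|\le1}}2^{\theta(j-k)}f_k\,2^{-l}g_l\le C2^{\theta j}(\|f\|_{-1}+\|f\|_0)\|g\|_{-1}.
\]
This proves Lemma \ref{low}. \qed

\end{document}
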